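\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\dt}{\Delta t}
\newcommand{\DtFE}{\Delta t_{\textup{FE}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ub}{\bar u}

\title{Strong stability preserving methods of every order with asymptotic preserving properties for general collision operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct methods of every order for stiff relaxation and kinetic problems that are strong stability preserving (SSP) under a time-step restriction coming only from the non-stiff term. They are convex combinations of forward Euler steps and projections to equilibrium, and need no backward derivative condition, downwinding, or limiter. The methods are asymptotic preserving, and for smooth solutions we prove that they keep their full order uniformly in the stiffness parameter. For discrete velocity Boltzmann equations this gives positivity, conservation, and an entropy bound at every order, with a temporal error estimate independent of the Knudsen number and of the spatial mesh. A step has $O(\log(1/\dt))$ stages for a fixed system, and $O(\log^2(1/\dt))$ stages at a fixed CFL number. We also prove that growth in the number of stages is unavoidable. An implicit-explicit method in SSP form with a bounded number of stages has uniform order at most two. For higher orders the logarithmic count is optimal among explicit methods in this form, and optimal up to a factor $\log\log(1/\dt)$ among implicit-explicit ones.
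\end{abstract}

\section{Introduction}\label{sec:intro}

Strong stability preserving (SSP) methods carry the convex stability properties of the forward Euler method, such as positivity or an entropy bound, over to higher order \cite{SO88,GKS11}. We are interested in these properties for systems
\begin{equation}\label{ode}
u_t=T(u)+\frac1\eps Q(u),\qquad 0<\eps\le1,
\end{equation}
which typically come from discretizing a kinetic equation in space and velocity. Here $T$ is the transport operator, $Q$ is the collision operator, and $\eps$ is the Knudsen number. For a convex functional $\|\cdot\|$, the usual starting point is the pair of

\smallskip
\noindent{\bf Forward Euler conditions:}
\begin{equation}\label{FE}
\|u+\DtFE\,T(u)\|\le\|u\|,\qquad \|u+k\,Q(u)\|\le\|u\|,
\end{equation}
where $\DtFE>0$ and $k>0$ do not depend on $\eps$. We would like a high order method that preserves this property for $\dt\le\cC\DtFE$, however small $\eps$ is. It should be asymptotic preserving (AP) in the sense of \cite{Jin99}, and ideally its error should be $O(\dt^p)$ uniformly in $\eps$.

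Treating $Q$ implicitly does not achieve this. Classical methods of order above one have a finite SSP coefficient \cite{Spijker83}, and so implicit-explicit (IMEX) Runge--Kutta methods of such order are SSP only for $\dt=O(\eps)$ \cite{Higueras06}. Building on the second order scheme of \cite{HSZ18}, Gottlieb, Grant, Hu, and Shu \cite{GGHS} removed this restriction by assuming, for $\dot Q=Q'Q$, a

\smallskip
\noindent{\bf Backward derivative condition:}
\begin{equation}\label{BD}
\|u-\dot k\,\dot Q(u)\|\le\|u\|\quad\mbox{for some }\dot k>0 .
\end{equation}
They obtained SSP and AP methods of orders two and three. Multistep versions of the same orders appear in \cite{GG24}. The kinetic applications in \cite{GGHS} rely on an identity $\dot Q=-CQ$, with $C$ depending only on the conserved quantities. At an equilibrium this identity gives $(Q')^2=-CQ'$, so that all non-equilibrium modes of a cell relax at one rate. This is true of the Bhatnagar-Gross-Krook and Broadwell models, but not of the Boltzmann operator. For general collision operators, the highest order we know of for a positivity preserving AP method without limiters is two, attained by the exponential method of Hu and Shu \cite{HS19}.

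The orders just quoted refer to the regimes $\eps=O(1)$ and $\eps\to0$. Between these regimes the experiments in \cite{GGHS} show a loss of accuracy. Error bounds uniform in $\eps$ have been proved for certain IMEX methods on linear relaxation problems \cite{HSbdf,HSrk,MHY}, but those methods are not SSP with a time-step independent of $\eps$. Projective integration \cite{GK03,MRS} applies to general collision operators, but its extrapolation step has a negative weight.

In this work we show that \eqref{BD} is not needed, and that every order can be attained uniformly in $\eps$. In Section \ref{sec:methods} we construct the methods and prove that they are SSP and AP. In Section \ref{sec:accuracy} we prove the uniform error estimate for collision operators with a spectral gap. The number of stages is bounded independently of $\eps$, but grows slowly as $\dt\to0$. In Section \ref{sec:barrier} we show that it must grow for any explicit or diagonally implicit method in SSP form whose uniform order exceeds two. In Section \ref{sec:applications} we apply the results to singularly perturbed ODEs and to discrete velocity Boltzmann equations.

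Our methods advance the conserved quantities with a large step, and recover the rest of the solution from short runs with steps of size $O(\eps)$. This strategy comes from projective and heterogeneous multiscale methods \cite{GK03,GK05,EE03}. The difficulty is that a run started from equilibrium has an initial layer, which pollutes the conserved quantities through $T$, and an SSP method cannot subtract this error. The new ingredient is a relay of runs. During its own initial layer each run takes its transport term from the preceding run, as in a Picard iteration. Every handover is a convex combination, and reduces the error by a small factor.

\section{SSP relay methods}\label{sec:methods}

Let $T$ and $Q$ be continuous on an open convex set $\cD\subset\mathbb R^N$ of admissible states. As in \cite{GGHS}, the conserved quantities are given by a linear map $\cR$, and the local equilibria by a map $E$, which we take to be continuous. With $\Pi(u)=E(\cR u)$, we assume that
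\begin{equation}\label{structure}
\cR Q(u)=0,\qquad \cR\Pi(u)=\cR u,\qquad Q(\Pi(u))=0 .
\end{equation}
The limiting system for $\omega=\cR u$ is then
\begin{equation}\label{limit}
\omega_t=\cR T(E(\omega)).
\end{equation}
We abbreviate $\tau=\DtFE$ and write the two forward Euler steps as
\[
\Phi(u)=u+\tau T(u),\qquad \Psi(u)=u+kQ(u).
\]
The strong stability theory uses two conditions, for a convex functional $\|\cdot\|$ on $\cD$:

\smallskip
\noindent{\bf Condition 1:} $\Phi$ and $\Psi$ map $\cD$ into $\cD$ and do not increase $\|\cdot\|$.

\smallskip
\noindent{\bf Condition 2:} $\Pi$ maps $\cD$ into $\cD$ and does not increase $\|\cdot\|$.

\smallskip
\noindent Condition 1 is \eqref{FE}. Condition 2 follows from it whenever repeated forward Euler steps for $u_t=Q(u)$ converge to the equilibrium $\Pi(u)\in\cD$. Positivity is the case where $\cD$ is the positive orthant.

\subsection{Formulating the order conditions}

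Explicit SSP linear multistep methods of every order exist \cite{Sand86}. We need one that also gives values slightly before the new time-level. We include a short duality proof, in the spirit of \cite{NK15}.

\begin{lem}\label{lem:lmm}
For every $p\ge1$ there are an integer $\ell$, numbers $\theta,\cC\in(0,1]$, numbers $\beta_j>0$, and polynomials $\alpha_j(y)$ such that, for $0\le y\le\theta$,
\begin{equation}\label{OC}
\alpha_j(y)\ge2\cC\beta_j,\qquad
\chi(-y)=\sum_{j=1}^\ell\big(\alpha_j(y)\chi(-j)+\beta_j\chi'(-j)\big)
\end{equation}
for all polynomials $\chi$ of degree at most $p$.
\end{lem}

\begin{proof}
We claim that for large $\ell$ the functional $\chi\mapsto\chi(0)$ is interior to the cone generated by the functionals $\chi(-j)$ and $\chi'(-j)$, $1\le j\le\ell$. If not, then for infinitely many $\ell$ there is a polynomial $\chi_\ell\ne0$ with $\chi_\ell(-j)\ge0$, $\chi_\ell'(-j)\ge0$, and $\chi_\ell(0)\le0$. Normalize the polynomials $x\mapsto\chi_\ell(\ell x)$ and pass to a convergent subsequence. The limit is a nonzero polynomial that is nonnegative and nondecreasing on $[-1,0]$ and nonpositive at $0$, which is impossible.

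An interior point of a finitely generated cone is a combination of all its generators with positive weights. This gives $\alpha_j>0$ and $\beta_j>0$ satisfying the identity in \eqref{OC} at $y=0$, for some $\ell>p$. Let $L_j$ be the Lagrange basis for the nodes $-1,\dots,-\ell$, and set $\alpha_j(y)=\alpha_j+L_j(-y)-L_j(0)$. The identity then holds for all $y$, and the inequality holds if $\theta$ and $\cC$ are small.
\end{proof}

We continue to write $\alpha_j=\alpha_j(0)$. Taking $\chi=1$ shows that $\sum_j\alpha_j(y)=1$.

\subsection{New methods of every order}\label{sec:new}

Let $\dt\le\cC\tau$ and $\dt<1$. Given a constant $A\ge1$, we choose the integers
\begin{equation}\label{KM}
M=2\ell+\big\lceil A\log(1/\dt)\big\rceil,\qquad
K=\min\Big\{K'\ge1:\ \Big(\frac{A\dt}{K'\tau}\Big)^{K'}\le\dt^p\Big\},
\end{equation}
and set $Z=(KM+\ell)/\theta$. None of these depends on $\eps$. The inner time-step $\delta$ is the largest of the numbers $\dt,\dt/2,\dt/4,\dots$ that does not exceed $\cC k\eps$. Thus
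\[
\lambda=\frac{\delta}{k\eps}\le\cC,\qquad \mu=\frac\delta\tau\le\cC .
\]
Given a sequence $z_m$, which we call the driver, an \emph{inner step} is
\begin{equation}\label{inner}
w_m=\sum_{j=1}^\ell\Big[\big(\alpha_j-(\lambda+\mu)\beta_j\big)w_{m-j}
+\lambda\beta_j\Psi(w_{m-j})+\mu\beta_j\Phi(z_{m-j})\Big].
\end{equation}
This is the multistep method of Lemma \ref{lem:lmm}, with time-step $\delta$, applied to
\[
w_t=\frac1\eps Q(w)+T(z)+\frac{z-w}{\tau}.
\]
For $z=w$ this equation is \eqref{ode}, and we call \eqref{inner} a \emph{plain step}. For a prescribed $z$, the evolution of $\cR w$ is unaffected by the non-equilibrium part of $w$.

\smallskip
\noindent{\bf The case $\dt<Z\delta$.} We advance by $\dt$ using $\dt/\delta$ plain steps.

\smallskip
\noindent{\bf The case $\dt\ge Z\delta$.} We take a \emph{relay step}. For $t=t_{n+1}-y\dt$ with $0\le y\le\theta$, define the predictor
\begin{equation}\label{pred}
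P(t)=\sum_{j=1}^\ell\Big[\Big(\alpha_j(y)-\frac{\dt}{\tau}\beta_j\Big)u^{n+1-j}
+\frac{\dt}{\tau}\beta_j\Phi(u^{n+1-j})\Big].
\end{equation}
For $-\ell<m\le KM$ let
\[
t^{(m)}=t_{n+1}-(KM-m)\delta,\qquad W_m=\Pi\big(P(t^{(m)})\big).
\]
These times are within $\theta\dt$ of $t_{n+1}$, by the definition of $Z$. Set $w^0_m=W_m$. For $i=1,\dots,K$, compute the $i$th \emph{leg} $w^i$ as follows:
\begin{enumerate}
\item Start from $w^i_m=W_m$ for $(i-1)M-\ell<m\le(i-1)M$.
\item Apply \eqref{inner} for $(i-1)M<m\le\min(i+1,K)M$, with the driver
\[
z_m=w^{i-1}_m\quad\mbox{for } m<iM,\qquad z_m=w^i_m\quad\mbox{for } m\ge iM .
\]
\end{enumerate}
Finally, set $u^{n+1}=w^K_{KM}$. Each leg is therefore driven by its predecessor for $M$ steps, while its initial layer decays. It then drives itself and its successor for $M$ more steps.

\smallskip
\noindent{\bf Starting values.} Let $h_0$ be the largest of $\dt,\dt/2,\dots$ that does not exceed $\dt^p$. If $\delta<h_0<Z\delta$, replace $h_0$ by $\delta$. Assign the initial value $u^0$ to the times $h_0,2h_0,\dots,\ell h_0$. Then, for $h=h_0,2h_0,4h_0,\dots,\dt/2$, advance from time $\ell h$ to time $2\ell h$. If $h<Z\delta$, use plain steps of size $\min(h,\delta)$. Otherwise use relay steps of size $h$, with the same $K$, $M$, and $\delta$. Each of these $O(\log(1/\dt))$ phases supplies the previous values needed by the next one, and the last supplies those needed by the method itself.

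\smallskip
\noindent{\bf Cost.} For every $\eps$, advancing by $\dt$ takes $O(KM)$ evaluations of $T$, $Q$, and $\Pi$. If $\tau$ is fixed, then $K\le p+1$ for small $\dt$. In general $\dt/\tau\le1$, so it suffices that $(A/K)^K\le\dt^p$. Hence
\begin{equation}\label{cost}
KM=O\big(\log(1/\dt)\big)\ \mbox{ for fixed }\tau,\qquad
KM=O\Big(\frac{\log^2(1/\dt)}{\log\log(1/\dt)}\Big)\ \mbox{ uniformly in }\tau\ge\dt/\cC .
\end{equation}

\subsection{Strong stability and asymptotic preserving properties}

\begin{thm}\label{thm:SSP}
Let Conditions 1 and 2 hold, let $u^0\in\cD$, and let $\dt\le\cC\DtFE$. Then for every $\eps>0$ all stages of the method lie in $\cD$. In a relay step, every stage $w$, including $u^{n+1}$, satisfies
\[
\|w\|\le\max_{1\le j\le\ell}\|u^{n+1-j}\| .
\]
A plain step satisfies the same bound with respect to its $\ell$ previous values. In particular, $\|u^n\|\le\|u^0\|$ for all $n$.
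\end{thm}

\begin{proof}
The numbers $\lambda$, $\mu$, and $\dt/\tau$ are at most $\cC$. By \eqref{OC}, the right-hand sides of \eqref{inner} and \eqref{pred} are therefore convex combinations. The same is true for the smaller steps of the starting procedure. Every stage is obtained from earlier values by convex combinations and the maps $\Phi$, $\Psi$, and $\Pi$, so the result follows by induction.
\end{proof}

The method is also conservative. Since $\Psi$ and $\Pi$ do not change $\cR u$, the vector $\cR u^n-\cR u^0$ is a linear combination of values of $\cR T$. It is thus in flux form whenever $T$ is.

\begin{prop}\label{prop:AP}
Under the assumptions of Theorem \ref{thm:SSP}, fix $\dt$ and arbitrary previous values in $\cD$. As $\eps\to0$, $u^{n+1}$ tends to $E(\omega^{n+1})$, where
\[
\omega^{n+1}=\sum_{j=1}^\ell\big(\alpha_j\cR u^{n+1-j}+\dt\,\beta_j\cR T(u^{n+1-j})\big).
\]
In the limit every computed value is thus an equilibrium, and the method becomes the $p$th order SSP multistep method of Lemma \ref{lem:lmm} applied to \eqref{limit}.
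\end{prop}

\begin{proof}
As $\eps\to0$ we have $\delta\to0$ and $\mu\to0$, while $K$ and $M$ are fixed and $\lambda$ is bounded. Relay steps are used, and every $W_m$ tends to $\Pi(P(t_{n+1}))=E(\omega^{n+1})$. This is a fixed point of $\Psi$. By \eqref{inner} and induction, each of the finitely many $w^i_m$ has the same limit.
\end{proof}

\begin{rmk}
Theorem \ref{thm:SSP} does not conflict with the classical bounds on SSP coefficients. Those bounds concern methods that are consistent for an arbitrary stiff term. A relay step evolves the collisions only for a time $O(KM\eps)$, and its accuracy depends on their relaxing to equilibrium.
\end{rmk}

\section{Accuracy uniform in $\eps$}\label{sec:accuracy}

\subsection{Properties of the problem}

Let $\ub(t)$, $0\le t\le t_f$, be a solution of \eqref{ode}. To obtain constants that are also independent of a spatial mesh, we use a norm $|\cdot|$, such as the maximum norm, together with a family of energy norms $|\cdot|_t$. Let $N_t(\sigma)=\{w:|w-\ub(t)|\le\sigma\}$. We assume that there are constants $B\ge2$ and $\kappa\ge0$ such that $N_t(1/B)\subset\cD$ and the following properties hold for all $t$.

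\begin{description}
\item[Property 1] {\em The solution is smooth:} $|\ub^{(j)}(t)|\le B$ for $1\le j\le p+1$, $|T(\ub(t))|\le B$, and $|\Pi(\ub(t))-\ub(t)|\le B\eps$.

\item[Property 2] {\em The operators are regular:} on $N_t(1/B)$, the maps $\Psi$ and $\Pi$ are $C^1$ with derivatives bounded by $B$, and $\Phi$ and $\Psi'$ have Lipschitz constant $B$.

\item[Property 3] {\em The collisions have a spectral gap:} if $\eps\le1/B$, then
\[
|\Psi'(\ub(t))^m x|\le B(1-1/B)^m|x|\qquad\mbox{for } x\in\ker\cR,\ m\ge0 .
\]

\item[Property 4] {\em The building blocks are stable:} the norms satisfy
\[
B^{-1}\tau^\kappa|x|\le|x|_t\le B|x|,\qquad |x|_t\le(1+B|t-t'|)\,|x|_{t'},
\]
and for $\sigma\le1/B$ the Lipschitz constants on $N_t(\sigma)$ in the norm $|\cdot|_t$ are at most $1+B\tau$ for $\Phi$, and at most $1+B(\eps+\sigma)$ for $\Psi$ and $\Pi$.
\end{description}

Property 1 excludes an initial layer in the exact solution. We verify Properties 2--4 for our applications in Section \ref{sec:applications}.

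\begin{thm}\label{thm:conv}
Let $p\ge\kappa+2$. There is a constant $A_0$, depending only on $p$, $k$, and $B$, such that for every $A\ge A_0$ the following holds. If Properties 1--4 are satisfied and $\dt\le\min(\cC\DtFE,\dt_0)$, then the method of Subsection \ref{sec:new} with $u^0=\ub(0)$ satisfies
\[
|u^n-\ub(t_n)|_{t_n}\le C\dt^p\qquad\mbox{for } t_n\le t_f .
\]
The constants $C$ and $\dt_0>0$ depend only on $p$, $k$, $B$, $A$, and $t_f$. They are independent of $\eps$, $\DtFE$, and $N$.
\end{thm}

In the rest of this section $\dt$ is small. Note that in a relay step $\delta<\dt$, so the choice of $\delta$ gives
\begin{equation}\label{sizes}
\lambda>\cC/2,\qquad \eps\le C\delta,\qquad KM\delta\le\dt .
\end{equation}
We use the length of a relay step only through \eqref{sizes} and the fact that it is at most $\dt$. The estimates therefore also cover the shorter relay steps of the starting procedure.

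\subsection{The local error of a relay step}

\begin{lem}\label{lem:local}
Let $A$ be sufficiently large, and take a relay step from the exact previous values $\ub(t_{n+1-j})$. Then
\[
|w^i_m-\ub(t^{(m)})|\le C(\eps+\dt^{p+1})\ \mbox{ for all stages},\qquad
|u^{n+1}-\ub(t_{n+1})|\le C\dt^{p+1}.
\]
\end{lem}

\begin{proof}
The constants in this proof depend only on $p$, $k$, and $B$. Let
\[
S=\Pi'(\ub(t_{n+1})),\qquad G=\Psi'(\ub(t_{n+1})),\qquad \hat\eps=\eps+\dt^{p+1}\le C\dt,\qquad r=M\mu .
\]
Since $\Pi$ depends only on $\cR u$ and $\cR\Pi=\cR$, the matrix $S$ is a projection with kernel $\ker\cR$. Moreover $S\Psi(w)=Sw$, and $G$ maps $\ker\cR$ into itself. We split each error $e$ into its slow part $a=Se$ and its fast part $b=e-Se\in\ker\cR$.

\emph{The starting values.} Because $\cR T(\ub)=\cR\ub'$, the order conditions \eqref{OC} and Taylor's theorem give $\cR P(t)=\cR(\ub(t)+\xi)$ with $|\xi|\le C\dt^{p+1}$. Hence $\Pi(P(t))=\Pi(\ub(t)+\xi)$, and the slow part of its error is $S\xi$. By Properties 1 and 2,
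\begin{equation}\label{start}
|W_m-\ub(t^{(m)})|\le C\hat\eps,\qquad |S(W_m-\ub(t^{(m)}))|\le C\dt^{p+1}.
\end{equation}

\emph{One leg.} We argue by induction over the stages, assuming that all errors computed so far are at most $\dt^{1/2}$. Fix a leg $i\ge1$. Let $m_0=(i-1)M$ and $e_m=w^i_m-\ub(t^{(m)})$, and let $D_m$ be the largest error of the driver at the indices $m_0-\ell<m'<m$. The exact solution satisfies \eqref{inner}, with $w=z=\ub$, up to a defect $O(\delta^{p+1})$. We subtract this relation from \eqref{inner} and apply $S$:
\[
a_m=\sum_j(\alpha_j-\mu\beta_j)a_{m-j}+O(\mu D_m+\delta^{p+1}).
\]
The coefficients are nonnegative with sum at most one, and the leg has at most $2M$ steps. By \eqref{sizes} and \eqref{start},
\begin{equation}\label{slow}
|a_m|\le C(\dt^{p+1}+rD_m).
\end{equation}

On $\ker\cR$ we use the norm $|x|_*=\sup_{m\ge0}(1-1/B)^{-m}|G^mx|$. By Property 3,
\[
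|x|\le|x|_*\le B|x|,\qquad |Gx|_*\le(1-1/B)|x|_* .
\]
Both $w^i_m$ and $\ub(t^{(m)})$ are within $C\dt^{1/2}$ of $\ub(t_{n+1})$ for the stages already computed. For these, Property 2 gives
\[
(I-S)\big(\Psi(w^i_m)-\Psi(\ub(t^{(m)}))\big)=Gb_m+O\big(|a_m|+\dt^{1/2}|b_m|\big).
\]
Applying $I-S$ to the error equation, and using \eqref{slow} and $\mu\le r$, we obtain
\[
|b_m|_*\le\sum_j\Big(\alpha_j-\frac{\lambda\beta_j}{B}+C\dt^{1/2}\Big)|b_{m-j}|_*+C(\dt^{p+1}+rD_m).
\]
Since $\lambda>\cC/2$, the coefficients sum to at most $1-c$ for some $c>0$ when $\dt$ is small. The sequence $D_m$ is nondecreasing, so iterating this inequality and adding \eqref{slow} gives
\begin{equation}\label{leg}
|e_m|\le C_1\big(\exp(-c_1(m-m_0))\,\hat\eps+\dt^{p+1}+rD_m\big)
\end{equation}
with constants $C_1,c_1>0$.

\emph{The handovers.} Take $A\ge A_0=\max(1,4C_1,p/c_1)$. By \eqref{sizes} we have $r\le\dt/(K\tau)$, so \eqref{KM} implies
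\[
2C_1r\le\tfrac12,\qquad (2C_1r)^K\le\dt^p,\qquad \exp(-c_1(M-\ell))\le\dt^p .
\]
Let $\eta_i$ be the largest error computed so far in leg $i$ at indices $m>iM-\ell$. These are the only values of leg $i$ that serve as drivers. Thus $D_m\le\max(\eta_{i-1},\eta_i)$ in leg $i$, and $\eta_0\le C\hat\eps$ by \eqref{start}. For $m>iM-\ell$, the first term in \eqref{leg} is $O(\dt^{p+1})$. It follows that
\[
\eta_i\le C\dt^{p+1}+2C_1r\,\eta_{i-1},
\qquad\mbox{and hence}\qquad
\eta_i\le C\dt^{p+1}+C(2C_1r)^i\hat\eps .
\]
Inserting this in \eqref{leg} bounds every error by $C\hat\eps\le\dt^{1/2}$, which closes the induction. The error of $u^{n+1}$ is at most $\eta_K\le C\dt^{p+1}$.
\end{proof}

\subsection{The global error}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We measure each error in the energy norm of its own time-level. Let $\cE$ be the largest error of the stored values so far, and assume inductively that $\cE\le\dt^{\kappa+3/2}$. Since $\dt\le\tau$, a vector of energy norm at most $2\cE$ has norm $|\cdot|$ at most $2B\dt^{3/2}$.

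Consider the inner step \eqref{inner} for two sets of inputs, both within distance $\sigma\le1/B$ of the exact solution. The step is a convex combination, so by Property 4 the difference of the outputs is at most the largest difference of the inputs, multiplied by
\begin{equation}\label{growth}
(1+B\ell\delta)\Big(1+B\big(\lambda(\eps+\sigma)+\mu\tau\big)\sum_j\beta_j\Big)\le1+C(\delta+\lambda\sigma).
\end{equation}
Here we used $\lambda\eps=\delta/k$ and $\mu\tau=\delta$.

For a plain step of size $h\le\delta$, we compare with the exact solution and take $\sigma=C\dt^{3/2}$. The new error is at most
\begin{equation}\label{plainerr}
\big(1+C(h+\dt^{3/2})\big)\cE+Ch^{p+1}.
\end{equation}

For a relay step, we compare with the relay step from exact previous values. By \eqref{pred} and Property 4, the two predictors $P(t)$ differ by at most $(1+C\dt)\cE$. By Property 1 both lie in $N_t(C\dt)$, and $\eps\le C\dt$. The two values of each $W_m$ therefore also differ by at most $(1+C\dt)\cE$. As long as the differences stay below $2\cE$, Lemma \ref{lem:local} allows us to use \eqref{growth} with $\sigma=C(\eps+\dt^{3/2})$. In every leg, an inner step with index $m$ uses only values with smaller indices. By induction on $m$, all differences are at most
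\[
(1+C\dt)\big(1+C(\delta+\dt^{3/2})\big)^{KM}\cE\le(1+C\dt)\cE\le2\cE,
\]
because $KM\delta\le\dt$ and, by \eqref{cost}, $KM\dt^{1/2}\le1$ for small $\dt$. With Lemma \ref{lem:local}, the new error is at most
\begin{equation}\label{relayerr}
(1+C\dt)\cE+C\dt^{p+1}.
\end{equation}

The first $\ell$ assigned values have errors $O(h_0)=O(\dt^p)$. Including the starting procedure, there are $O(1/\dt)$ relay steps and $O(Z/\dt)$ plain steps, and the sizes of the plain steps sum to at most $t_f$. The product of all the growth factors in \eqref{plainerr} and \eqref{relayerr} is thus at most $\exp(C+CZ\dt^{1/2})\le C$, and the additive terms sum to $O(\dt^p)$. Hence $\cE\le C\dt^p$. Since $p\ge\kappa+2$, this is below $\dt^{\kappa+3/2}$ for small $\dt$, which closes the induction.
\end{proof}

\section{A barrier for uniformly accurate SSP methods}\label{sec:barrier}

We now show that the number of stages has to grow. We normalize $k=1$. A step from $t_n$ to $t_{n+1}$ is in \emph{SSP form} if it starts from finitely many stored approximations at times $t'\le t_n$, and reaches $u^{n+1}$ through a finite sequence of the following operations on values already available:
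\begin{enumerate}
\item[(a)] a convex combination, plus any linear combination of values of $T$;
\item[(b)] a forward Euler step $v=w+aQ(w)$ with $0<a\le1$;
\item[(c)] a backward Euler step $v=w+aQ(v)$ with any $a>0$;
\item[(d)] a projection $v=\Pi(w)$.
\end{enumerate}
The coefficients may depend on $\dt$ and $\eps$ in any way, but not on the operators or the solution. We call (b)--(d) \emph{collision stages}. This class contains the explicit and diagonally implicit IMEX Runge--Kutta and multistep methods whose Shu-Osher form shows them to be SSP at the given time-step. Since (a) places no sign restriction on $T$, it also allows downwinding. The methods of Section \ref{sec:methods} are in this class, and have no stages of type (c).

We test these methods on the Prothero--Robinson problems \cite{PR74}
\begin{equation}\label{PR}
x'=1,\qquad y'=\frac\gamma\eps\big((t_{n+1}-x)^j-y\big),\qquad j\in\{1,2\},\quad \tfrac14\le\gamma\le\tfrac12,
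\end{equation}
with $T=(1,0)$, $\cR(x,y)=x$, and $E(x)=(x,(t_{n+1}-x)^j)$. If $X$ is an exponential random variable of rate $\gamma$, the smooth solution is
\begin{equation}\label{PRsol}
x(t)=t,\qquad y(t)=\EE\,(t_{n+1}-t+\eps X)^j .
\end{equation}
These problems satisfy Properties 1--4 with $\kappa=0$ and constants independent of $\gamma$ and $\eps$.

\begin{thm}\label{thm:barrier}
Consider a method in SSP form that, for a given $\dt\le1$ and every $\eps$, has at most $s\ge1$ collision stages per step, at most $s'\le s$ of which are backward Euler steps. Let the stored values be exact, or be produced from exact initial data by steps in SSP form. Let $\eta$ be the supremum of the errors in $y$ of the stored values and of $u^{n+1}$, over the problems \eqref{PR} with $\eps=\dt/(32s)$. Then
\[
\eta\ge C^{-s}s^{-s'}\dt^2
\]
for an absolute constant $C$. Consequently, if $s$ is bounded as $\dt\to0$, the order uniform in $\eps$ is at most two. A uniform order $p>2$ requires, for some $c>0$ and all small $\dt$,
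\[
s\ge c\log(1/\dt)\quad\mbox{if } s'=0,\qquad
s\ge c\,\frac{\log(1/\dt)}{\log\log(1/\dt)}\quad\mbox{in general.}
\]
\end{thm}

\begin{proof}
\emph{A probabilistic form of the step.} The $x$-components of all stages are independent of $\gamma$ and $j$. The $i$th collision stage, with input $(x_i,y_i)$, replaces $y_i$ by $(1-q_i)y_i+q_i(t_{n+1}-x_i)^j$, where
\[
q_i=a_i\gamma,\qquad q_i=\frac{a_i\gamma}{1+a_i\gamma},\qquad q_i=1
\]
for the types (b), (c), and (d), respectively. For $0<\gamma\le1/2$ we follow a random path backward from $u^{n+1}$. At an operation (a), we choose an input according to the convex weights. At the $i$th collision stage, we stop with probability $q_i$ and set $Y=(t_{n+1}-x_i)/\eps$; otherwise we continue to the input. If we reach a value stored at time $t'$, we set $Y=(t_{n+1}-t')/\eps+X$, with $X$ independent of the path. In this last case $Y\ge32s$.

By \eqref{PRsol}, the computed value of $y$ differs from $\eps^j\,\EE Y^j$ by an average of stored errors, hence by at most $\eta$. The exact value is $\eps^jj!/\gamma^j$. Therefore the functions
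\[
F_j(\gamma)=\EE Y^j-j!/\gamma^j,\qquad j=1,2,
\]
satisfy $|F_j|\le2\eta/\eps^2$ on $[1/4,1/2]$.

\emph{Extrapolation to a small rate.} Let $D(\gamma)$ be the product of the factors $1+a_i\gamma$ over the backward Euler stages. A path visits each stage at most once, so $\gamma^jDF_j$ is a polynomial of degree at most $s+2$. By the inequalities of Chebyshev and Markov, a polynomial of degree $m$ that is bounded by $1$ on $[1/4,1/2]$ is bounded by $6^m$ on $[0,1/2]$, and its derivative is bounded there by $4m^26^m$. At $\gamma_0=1/(8s)$ we have
\[
D(1/2)/D(\gamma_0)\le(4s)^{s'},\qquad \gamma_0D'(\gamma_0)/D(\gamma_0)\le s .
\]
It follows that
\begin{equation}\label{xi}
\xi:=\max\big(\gamma_0|F_1(\gamma_0)|,\ \gamma_0^2|F_1'(\gamma_0)|,\ \gamma_0^2|F_2(\gamma_0)|\big)
\le C^ss^{s'}\eta/\eps^2 .
\end{equation}
It remains to prove that $\xi\ge1/(15s)$. We may assume that $\xi\le1$, and from now on we evaluate everything at $\gamma_0$. The definition of $\xi$ gives
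\begin{equation}\label{moments}
\gamma_0^2\,\EE Y^2\le3,\qquad \gamma_0^2\operatorname{Var}Y\le1+3\xi,\qquad \gamma_0^2\,|\partial_\gamma\EE Y|\ge1-\xi .
\end{equation}

\emph{The Cram\'er--Rao inequality.} An outcome consists of the path, together with $X$ if a stored value is reached. Let $U$ be the derivative in $\gamma$ of the logarithm of its probability, or of its density. As a function of the outcome, $Y$ does not depend on $\gamma$. Thus $\EE U=0$ and $\partial_\gamma\EE Y=\EE(YU)$, which gives
\begin{equation}\label{CR}
(\partial_\gamma\EE Y)^2\le\operatorname{Var}(Y)\,\EE U^2 .
\end{equation}
The variable $U$ is a sum of increments along the path. A stage of type (b) or (c) contributes $q_i'/q_i$ if the path stops there, and $-q_i'/(1-q_i)$ if it continues. A stored value contributes $1/\gamma-X$, and the other operations contribute zero. Each increment has conditional mean zero, so the increments are orthogonal. Their conditional variances, multiplied by $\gamma^2$, are $q_i/(1-q_i)$ for type (b), $q_i(1-q_i)$ for types (c) and (d), and $1$ for a stored value.

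Let $\pi_i\le q_i$ be the probability that the path stops at the $i$th collision stage, and $\pi_0$ the probability that it reaches a stored value. These probabilities sum to one, and stage $i$ is reached with probability $\pi_i/q_i$. Hence
\[
\gamma_0^2\,\EE U^2=1+\sum_{\rm(b)}\frac{\pi_iq_i}{1-q_i}-\sum_{\rm(c),(d)}\pi_iq_i .
\]
For type (b) we have $\pi_i\le q_i\le\gamma_0$. The first sum is therefore at most $2s\gamma_0^2=1/(32s)$, and these stages have total stopping probability at most $1/8$. Also $\pi_0\le\EE Y^2/(32s)^2\le3/16$. The stages of types (c) and (d) thus have total stopping probability at least $11/16$. By the Cauchy--Schwarz inequality, the second sum is at least $\sum\pi_i^2\ge(11/16)^2/s$. We conclude that
\[
\gamma_0^2\,\EE U^2\le1-\frac1{3s}.
\]
Now \eqref{moments} and \eqref{CR} give $(1-\xi)^2\le(1+3\xi)(1-1/(3s))$, so that $\xi\ge1/(15s)$. Together with \eqref{xi} and $\eps=\dt/(32s)$, this proves the bound on $\eta$. The remaining statements follow by comparing it with $\eta=O(\dt^p)$ and taking logarithms.
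\end{proof}

By Theorem \ref{thm:conv} and \eqref{cost}, the relay methods attain uniform order $p$ on \eqref{PR} with $O(\log(1/\dt))$ stages. For every $p\ge3$, the least number of stages of an explicit method in SSP form with uniform order $p$ is therefore of exact order $\log(1/\dt)$.

\begin{rmk}
Theorem \ref{thm:barrier} does not cover the derivative stages of \cite{GGHS}, the exact collision flows of \cite{HS19}, or limiters. It also uses that one set of coefficients must serve a range of relaxation rates, as is the case when the method is to apply to general collision operators.
\end{rmk}

\section{Applications}\label{sec:applications}

\subsection{Singularly perturbed ODEs}

For a fixed system, Properties 2--4 follow from the usual linear stability assumption of singular perturbation theory. Note that, by convexity, Condition 1 remains true when $k$ is decreased.

\begin{prop}\label{prop:ode}
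Let $T$ be locally Lipschitz, and let $Q$ and $\Pi:\cD\to\cD$ be $C^2$. Consider solutions, one for each $\eps$, that lie in a compact set $\mathcal K\subset\cD$ and satisfy Property 1 uniformly in $\eps$. Suppose that for every $g\in\Pi(\mathcal K)$ the eigenvalues of $Q'(g)$ on $\ker\cR$ have negative real parts. If $k$ is small enough, then Properties 2--4 hold with $\kappa=0$, uniformly in $\eps$.
\end{prop}

\begin{proof}
Property 2 follows from compactness. For $g\in\Pi(\mathcal K)$ let $S=\Pi'(g)$ and $G=\Psi'(g)$. By \eqref{structure}, $GS=SG=S$. Choose $k$ so that $G(I-S)$ has spectral radius less than one for all such $g$. By compactness, its powers decay at a uniform geometric rate. With $g=\Pi(\ub(t))$ and any fixed norm for $\cR x$, set
\[
|x|_t=|\cR x|+\sum_{m\ge0}|G^m(I-S)x| .
\]
These norms are uniformly equivalent to $|\cdot|$. They are Lipschitz in $t$, because $G$ and $S$ are and the powers decay geometrically. Neither $G$ nor $S$ increases $|\cdot|_t$. On $N_t(\sigma)$ we have $\Psi'=G+O(\eps+\sigma)$ and $\Pi'=S+O(\eps+\sigma)$, and $T$ is Lipschitz there. This gives Property 4. For $x\in\ker\cR$ we have $|Gx|_t=|x|_t-|x|\le(1-c)|x|_t$. For small $\eps$ this strict contraction persists for $\Psi'(\ub(t))=G+O(\eps)$, which gives Property 3.
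\end{proof}

For smooth operators and small $\eps$, the solutions on a slow manifold \cite{Fenichel} satisfy Property 1.

\subsection{The discrete velocity Boltzmann equation}

Take finitely many velocities $v_i\in\mathbb R^d$ and the collision operator
\[
Q^B_i(f)=\sum_{j,i',j'}\Gamma_{ij}^{i'j'}(f_{i'}f_{j'}-f_if_j),\qquad
\Gamma_{ij}^{i'j'}=\Gamma_{i'j'}^{ij}=\Gamma_{ji}^{j'i'}\ge0 .
\]
Let $\rho=\sum_if_i$, $\cH(f)=\sum_if_i\log f_i$, and $\nu=\max_{i,j}\sum_{i',j'}\Gamma_{ij}^{i'j'}>0$. A vector $\phi$ is a collision invariant if $\phi_i+\phi_j=\phi_{i'}+\phi_{j'}$ whenever $\Gamma_{ij}^{i'j'}>0$. We let $\cR f$ be the moments of $f$ against a basis of these invariants. We recall two standard facts \cite{PI88}. For $f>0$, the entropy $\cH$ has a unique minimizer $\Pi(f)>0$ among the states with the moments of $f$; it depends smoothly on $f$, and its logarithm is a collision invariant. Moreover, $Q^B(f)=0$ if and only if $f=\Pi(f)$.

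We use a uniform periodic grid on the unit cube, and let $T$ be the first order upwind discretization of $-v_i\cdot\nabla_x$, with $\tau=\Delta x/\max_i|v_i|_1$. The operators $Q$, $\cR$, and $\Pi$ act cell by cell. Since the collision frequency grows with the density, we fix a number $\rho_*$ above the densities of the solution to be approximated, and use
\[
Q(f)=\frac{Q^B(f)}{\max(1,\rho/\rho_*)},\qquad k=\frac1{\nu\rho_*}.
\]
This does not change the equation for that solution, and it makes Condition 1 hold for all positive states.

\begin{thm}\label{thm:boltz}
For every order $p$, every $\eps>0$, all positive initial data, and $\dt\le\cC\DtFE$, the relay method keeps every stage positive and conserves the total of each collision invariant. It satisfies the bounds of Theorem \ref{thm:SSP} for the total entropy, and it is AP.

Suppose in addition that $p\ge d/2+2$, and that the cell values of the semi-discrete solution $\bar f$ lie in a fixed compact subset of $\{f>0,\ \rho<\rho_*\}$. Suppose also that its time derivatives up to order $p+1$ and its first spatial difference quotients are bounded, uniformly in $\eps$ and $\Delta x$. Then for $A\ge A_0$ and $\dt\le\min(\cC\DtFE,\dt_0)$,
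\[
\Big(\Delta x^d\sum_{\rm cells}\sum_i|f_i^n-\bar f_i(t_n)|^2\Big)^{1/2}\le C\dt^p\qquad\mbox{for } t_n\le t_f,
\]
where $A_0$, $\dt_0$, and $C$ are independent of $\eps$ and $\Delta x$.
\end{thm}

\begin{proof}
\emph{Conditions 1 and 2.} Let $\cD$ be the positive orthant and $\|\cdot\|$ the total entropy. Condition 2 holds by the definition of $\Pi$. For each velocity, $\Phi$ is a doubly stochastic matrix, so it preserves positivity and does not increase the entropy.

For $\Psi$ we use the classical lifting to pairs of particles; see \cite{Huang26} for a recent numerical use. In a given cell, $\Psi(f)=f+k'Q^B(f)$ with $k'\nu\rho\le1$. The array
\[
F_{ij}=\frac1{\rho^2}\Big(f_if_j+k'\rho\sum_{i',j'}\Gamma_{ij}^{i'j'}(f_{i'}f_{j'}-f_if_j)\Big)
\]
is the image of the probability vector $f\otimes f/\rho^2$ under a doubly stochastic matrix. Both of its marginals equal $\Psi(f)/\rho$, so $\Psi(f)>0$. Subadditivity of the Shannon entropy $-\cH$ and Jensen's inequality give
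\[
2\cH(\Psi(f)/\rho)\le\cH(F)\le\cH(f\otimes f/\rho^2)=2\cH(f/\rho).
\]
Since $\Psi(f)$ and $f$ have the same density, $\cH(\Psi(f))\le\cH(f)$. The first part of the theorem now follows from Section \ref{sec:methods}.

\emph{The linearized operator.} Let $g>0$ be an equilibrium with $\rho<\rho_*$, and use the inner product $\langle x,x'\rangle_g=\sum_ix_ix_i'/g_i$. The symmetries of $\Gamma$ show that $Q'(g)$ is self-adjoint and that, with $\phi_i=x_i/g_i$,
\[
\langle x,Q'(g)x\rangle_g=-\frac14\sum\Gamma_{ij}^{i'j'}g_ig_j(\phi_{i'}+\phi_{j'}-\phi_i-\phi_j)^2 .
\]
This form vanishes exactly when $\phi$ is a collision invariant, that is, on the orthogonal complement of $\ker\cR$. As $Q'(g)\Pi'(g)=0$, the matrix $\Pi'(g)$ is the orthogonal projection onto this complement. For $x\in\ker\cR$ we have $\sum_ig_i\phi_i=0$, so the form is at least
\[
-\nu\sum_{i,j}g_ig_j(\phi_i+\phi_j)^2=-2\nu\rho\,\langle x,x\rangle_g .
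\]
Hence $\Psi'(g)$ has norm at most one, and its restriction to $\ker\cR$ has norm strictly less than one, uniformly for $g$ in a compact set.

\emph{Properties 1--4.} Let $|\cdot|$ be the maximum norm, let $g=\Pi(\bar f(t))$, and set
\[
|x|_t^2=\Delta x^d\sum_{\rm cells}\langle x,x\rangle_g,\qquad \kappa=d/2 .
\]
By hypothesis $|T(\bar f)|\le C$, so the equation gives $|Q(\bar f)|\le C\eps$. The operator $Q$ vanishes only at equilibria, where $Q'$ is invertible on $\ker\cR$. By compactness, $|\bar f-g|\le C|Q(\bar f)|\le C\eps$. This is Property 1. Property 2 holds because $\Phi$ is a stochastic matrix and the other operators are smooth and act cell by cell. Property 3 follows, cell by cell, from the strict contraction above and $\Psi'(\bar f)=\Psi'(g)+O(\eps)$.

The weights $1/g_i$ are bounded above and below, and are Lipschitz in time. This gives the inequalities between the norms in Property 4. The weights change by a factor $1+O(\Delta x)$ between neighboring cells, so Jensen's inequality gives $|\Phi x|_t\le(1+C\tau)|x|_t$. On $N_t(\sigma)$, the derivatives $\Psi'$ and $\Pi'$ differ in each cell by $O(\eps+\sigma)$ from $\Psi'(g)$ and $\Pi'(g)$, which have norm at most one. This completes Property 4. None of the constants depends on $\eps$ or $\Delta x$, and Theorem \ref{thm:conv} gives the error bound.
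\end{proof}

\begin{rmk}
The upwind discretization was used for the entropy bound and for the mesh-independent stability estimate. Positivity at every order holds for any discretization of the transport term whose forward Euler step preserves the positive orthant.
\end{rmk}

\section{Conclusions}

We constructed SSP and AP methods of every order whose time-step is restricted only by the non-stiff term. They require no condition on the derivative of the collision operator, and so apply to general discrete velocity Boltzmann equations. On smooth solutions their order is uniform in $\eps$, including the intermediate regime. We also identified the cost of uniform accuracy for methods in SSP form: a bounded number of stages limits the uniform order to two, while for explicit methods on a fixed system logarithmically many stages are necessary and sufficient for every higher order.

The results are theoretical. We have not optimized the constants $\cC$, $\ell$, and $A$, or tested the methods numerically. The strong stability and AP properties hold for arbitrary admissible data, but the error estimates assume a spectral gap and a solution without an initial layer, and for the Boltzmann equation their constants depend on the velocity model. At a fixed CFL number, a gap remains between the lower bound of Theorem \ref{thm:barrier} and the second stage count in \eqref{cost}.

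\begin{thebibliography}{99}

\bibitem{EE03} W.~E and B.~Engquist, {\em The heterogeneous multiscale methods}, Commun. Math. Sci., 1 (2003), pp.~87--132.

\bibitem{Fenichel} N.~Fenichel, {\em Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations, 31 (1979), pp.~53--98.

\bibitem{GK03} C.~W. Gear and I.~G. Kevrekidis, {\em Projective methods for stiff differential equations: problems with gaps in their eigenvalue spectrum}, SIAM J. Sci. Comput., 24 (2003), pp.~1091--1106.

\bibitem{GK05} C.~W. Gear and I.~G. Kevrekidis, {\em Constraint-defined manifolds: a legacy code approach to low-dimensional computation}, J. Sci. Comput., 25 (2005), pp.~17--28.

\bibitem{GG24} S.~Gottlieb and Z.~J. Grant, {\em A review of high order strong stability preserving two-derivative explicit, implicit, and IMEX methods}, arXiv:2412.15142.

\bibitem{GGHS} S.~Gottlieb, Z.~J. Grant, J.~Hu, and R.~Shu, {\em High order strong stability preserving multi-derivative implicit and IMEX Runge--Kutta methods with asymptotic preserving properties}, arXiv:2102.11939.

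\bibitem{GKS11} S.~Gottlieb, D.~I. Ketcheson, and C.-W. Shu, {\em Strong Stability Preserving Runge--Kutta and Multistep Time Discretizations}, World Scientific, 2011.

\bibitem{Higueras06} I.~Higueras, {\em Strong stability for additive Runge--Kutta methods}, SIAM J. Numer. Anal., 44 (2006), pp.~1735--1758.

\bibitem{HS19} J.~Hu and R.~Shu, {\em A second-order asymptotic-preserving and positivity-preserving exponential Runge--Kutta method for a class of stiff kinetic equations}, arXiv:1807.03728.

\bibitem{HSbdf} J.~Hu and R.~Shu, {\em On the uniform accuracy of implicit-explicit backward differentiation formulas (IMEX-BDF) for stiff hyperbolic relaxation systems and kinetic equations}, arXiv:1912.00559.

\bibitem{HSrk} J.~Hu and R.~Shu, {\em Uniform accuracy of implicit-explicit Runge--Kutta (IMEX-RK) schemes for hyperbolic systems with relaxation}, arXiv:2306.08742.

\bibitem{HSZ18} J.~Hu, R.~Shu, and X.~Zhang, {\em Asymptotic-preserving and positivity-preserving implicit-explicit schemes for the stiff BGK equation}, SIAM J. Numer. Anal., 56 (2018), pp.~942--973.

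\bibitem{Huang26} K.~Huang, {\em The consecutive lifting-projection flow as an approximation of Boltzmann and Landau flow}, arXiv:2605.03273.

\bibitem{Jin99} S.~Jin, {\em Efficient asymptotic-preserving (AP) schemes for some multiscale kinetic equations}, SIAM J. Sci. Comput., 21 (1999), pp.~441--454.

\bibitem{MHY} Z.~Ma, J.~Huang, and W.-A. Yong, {\em Uniform accuracy of implicit-explicit backward differentiation formulas (IMEX-BDF) for linear hyperbolic relaxation systems}, arXiv:2310.05342.

\bibitem{MRS} W.~Melis, T.~Rey, and G.~Samaey, {\em Projective and telescopic projective integration for the nonlinear BGK and Boltzmann equations}, arXiv:1712.06362.

\bibitem{NK15} A.~N\'emeth and D.~I. Ketcheson, {\em Existence and optimality of strong stability preserving linear multistep methods: a duality-based approach}, preprint, 2015.

\bibitem{PI88} T.~P{\l}atkowski and R.~Illner, {\em Discrete velocity models of the Boltzmann equation: a survey on the mathematical aspects of the theory}, SIAM Rev., 30 (1988), pp.~213--255.

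\bibitem{PR74} A.~Prothero and A.~Robinson, {\em On the stability and accuracy of one-step methods for solving stiff systems of ordinary differential equations}, Math. Comp., 28 (1974), pp.~145--162.

\bibitem{Sand86} J.~Sand, {\em Circle contractive linear multistep methods}, BIT, 26 (1986), pp.~114--122.

\bibitem{SO88} C.-W. Shu and S.~Osher, {\em Efficient implementation of essentially non-oscillatory shock-capturing schemes}, J. Comput. Phys., 77 (1988), pp.~439--471.

\bibitem{Spijker83} M.~N. Spijker, {\em Contractivity in the numerical solution of initial value problems}, Numer. Math., 42 (1983), pp.~271--290.

\end{thebibliography}

\end{document}
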